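\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assA}{Assumption $A(\alpha)$}
\newtheorem*{assB}{Assumption $A^*(\alpha)$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\fl}[1]{\lfloor #1\rfloor_n}
\newcommand{\st}{\xrightarrow{st}}
\newcommand{\eps}{\varepsilon}

\title{Sharp regularity conditions in the central limit theorem for discretized
occupation time functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
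The time integral of a function $f$ along a continuous It\^o semimartingale is
approximated from equidistant observations. The error is shown to satisfy a
stable central limit theorem at the rate of the mesh size when the Sobolev
smoothness $s\ge1$ of $f$ and the mean square H\"older exponent $\alpha>0$ of
the volatility obey $\alpha+s/2\ge1$. A counterexample shows that this
condition cannot be weakened. The independent random shift of the process used
in earlier work is removed for H\"older-type functions and, under ellipticity
and a conditional form of the H\"older condition, for Sobolev functions. In
particular, a semimartingale volatility allows for every $f\in C^1(\R^d)$, and
for every $f\in H^1_{loc}(\R)$ if it stays away from zero.

\medskip\noindent
\emph{Keywords:} occupation time, semimartingale, stable convergence, Sobolev
spaces, Poisson equation. \emph{MSC:} 60F05, 60G99, 65D32.
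\end{abstract}

\section{Introduction}

Suppose that a continuous It\^o semimartingale $X$ in $\R^d$, with drift $b$ and
volatility $\sigma$, is sampled at the times $t_k=k\Delta_n$, $0\le k\le n$,
where $\Delta_n=T/n$. For comparison with earlier results we admit an
independent random shift $\xi$ and put $Y=X+\xi$. The case that matters in
applications is $\xi=0$. The quantity to be estimated is the occupation time
functional
\[
\Gamma_t(f)=\int_0^tf(Y_r)\,dr,\qquad 0\le t\le T,
\]
and the usual estimators are the Riemann sum and the trapezoidal rule,
\[
\widehat\Gamma_{t,n}(f)=\Delta_n\sum_{k=0}^{\lfloor t/\Delta_n\rfloor-1}f(Y_{t_k}),
\qquad
\widehat\Theta_{t,n}(f)=\Delta_n\sum_{k=0}^{\lfloor t/\Delta_n\rfloor-1}
\frac{f(Y_{t_k})+f(Y_{t_{k+1}})}2 .
\]

For $f\in C^2(\R^d)$ both errors, divided by $\Delta_n$, converge stably in law,
see \cite{JJM} and \cite[Theorem 6.1.2]{JP}. Hirokane \cite{Hi} has recently
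weakened the assumptions on the semimartingale and, in an application to the
Euler scheme, also those on $f$. All these arguments rest on $f(X)$ being a
semimartingale. Error bounds for rougher $f$ are given in \cite{AC,A21}.

The result closest to ours is due to Altmeyer \cite[Theorem 4]{A23}. He proves
the central limit theorem at a fixed time for $f\in H^s(\R^d)$, $s\ge1$, when
$\sigma$ is non-degenerate and $\alpha$-H\"older in mean square with
$\alpha>\max(0,1-s/2)$, the drift is H\"older in mean square, and $\xi$ has a
bounded density. The strict inequality excludes the most natural case, namely
$f\in H^1(\R^d)$ and a semimartingale volatility, for which $\alpha=1/2$. Without
the shift, \cite{A23} covers deterministic coefficients, or functions for which
$|u|^s$ times the Fourier transform is integrable.

This paper determines the exact relation between $\alpha$ and $s$. We show that
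$\alpha+s/2\ge1$ suffices, without non-degeneracy of $\sigma$ and without any
regularity of $b$, and that the normalized error of the trapezoidal rule
converges as a process. If $\alpha+s/2<1$, the normalized error can diverge,
even for a uniformly elliptic scalar diffusion. We also prove the theorem for
$\xi=0$ and random volatility. For $\alpha=1/2$ this covers all
$f\in C^1(\R^d)$ and, in the elliptic case, all $f\in W^{1,p}_{loc}(\R^d)$ with
$p\ge2$ and $p>d$.

As in \cite{A23}, we compare $X$ with one-step Euler approximations, an idea of
Fournier and Printems \cite{FP}. However, the coefficients are frozen only on the
observation grid, and the estimates are carried out in space instead of
frequency. The bias of the frozen process is written as a coboundary, following
Gordin's martingale method \cite{Go}. The main point is that the relevant Poisson
equation is solved by an average of $f(x+\Delta_n^{1/2}\sigma z)-f(x)$ over $z$
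against one fixed kernel. The solution therefore depends on $\sigma$ in a
Lipschitz way at the cost of only one derivative of $f$, whether or not
$\sigma$ is invertible.

Section 2 fixes the setting and recalls the smooth case. The central limit
theorems are stated in Section 3 and the counterexample in Section 4. Section 5
contains the proofs.

We write $x\lesssim y$ if $x\le Cy$ for a constant that does not depend on $n$,
on the time points or on the functions being estimated. Set
$\fl t=\Delta_n\lfloor t/\Delta_n\rfloor$. The norm of $L^p(\R^d)$ is
$\|\cdot\|_p$, with $\|\cdot\|_\infty$ the supremum norm, and $\gamma_v$ is the
density of $N(0,vI)$. Stable convergence in law is denoted by $\st$. It is called
functional if it takes place in the Skorokhod space $\mathcal D([0,T],\R)$.

\section{The central limit theorem for smooth functions}

On a filtered space $(\Omega,\F,(\F_t)_{0\le t\le T},\PP)$ satisfying the usual
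conditions let
\[
X_t=X_0+\int_0^tb_r\,dr+\int_0^t\sigma_r\,dW_r ,\qquad a_t=\sigma_t\sigma_t^\top .
\]
Here $W$ is a $d$-dimensional Brownian motion, and $b$, $\sigma$ are
progressively measurable with values in $\R^d$, $\R^{d\times d}$ and almost
surely bounded paths. The shift $\xi$ is independent of $\F_T$. Martingales and
stochastic integrals refer to the filtration enlarged by $\xi$, in which $W$
remains a Brownian motion.

For a path $y$ on $[t_k,t_{k+1}]$ define
\[
\ell_k(y)=\frac1{\Delta_n}\int_{t_k}^{t_{k+1}}y_r\,dr-\frac{y_{t_k}+y_{t_{k+1}}}2 .
\]
The normalized errors of the two estimators are
\begin{align}
Z^n_t(f)&:=\Delta_n^{-1}\big(\Gamma_{\fl t}(f)-\widehat\Theta_{t,n}(f)\big)
=\sum_{k=0}^{\lfloor t/\Delta_n\rfloor-1}\ell_k(f(Y)),\nonumber\\
\Delta_n^{-1}\big(\Gamma_{\fl t}(f)-\widehat\Gamma_{t,n}(f)\big)
&=Z^n_t(f)+\frac{f(Y_{\fl t})-f(Y_0)}2 .\label{eq:riemann}
\end{align}
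Let $\psi(\theta)=1/2-\{\theta\}$, where $\{\theta\}$ is the fractional part, and
$\psi_n(r)=\psi(r/\Delta_n)$. For a continuous semimartingale $y$, integration by
parts gives
\begin{equation}\label{eq:ibp}
\ell_k(y)=\int_{t_k}^{t_{k+1}}\psi_n(r)\,dy_r .
\end{equation}
Limits of such oscillating integrals are classical, cf.\ \cite{Ro,JJM}. Below,
$\widetilde W$ is a Brownian motion on an extension of the space, independent of
$\F$.

\begin{lem}\label{lem:linear}
If $H$ is progressively measurable with $\int_0^T|H_r|^2dr<\infty$ almost surely,
then we have the functional convergence
\[
\int_0^{\fl t}\psi_n(r)\langle H_r,dX_r\rangle\st
\frac1{\sqrt{12}}\int_0^t\langle H_r,\sigma_r\,d\widetilde W_r\rangle .
\]
\end{lem}

\begin{proof}
For bounded $1$-periodic $q$ and $g\in L^1([0,T])$, approximation of $g$ by step
functions shows that $\int_0^tq(r/\Delta_n)g(r)dr\to\int_0^1q\cdot\int_0^tg$
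uniformly in $t$. Since $\int_0^1\psi=0$ and $\int_0^1\psi^2=1/12$, the drift
part vanishes uniformly, and $M^n=\int\psi_n\langle H,\sigma dW\rangle$ satisfies
$\langle M^n\rangle_t\to\frac1{12}\int_0^t|\sigma_r^\top H_r|^2dr$ and
$\langle M^n,W\rangle_t\to0$. Moreover, $\langle M^n,N\rangle=0$ for every
bounded martingale $N$ orthogonal to $W$. By \cite[Theorem IX.7.3]{JS}, these
three properties imply functional stable convergence of $M^n$ to the stated
limit. As the limit is continuous, $t$ may be replaced by $\fl t$.
\end{proof}

For $f\in C^2(\R^d)$, It\^o's formula, \eqref{eq:ibp} and the same averaging
applied to the second order term give the functional convergence
\begin{equation}\label{eq:clt}
Z^n_t(f)\st Z_t(f):=\frac1{\sqrt{12}}\int_0^t
\langle\nabla f(Y_r),\sigma_r\,d\widetilde W_r\rangle .
\end{equation}

\section{Central limit theorems for non-smooth functions}

We measure smoothness by the modulus
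$\omega_p(g,h)=\sup_{|v|\le h}\|g(\cdot+v)-g\|_{L^p}$. For $1\le s<2$ and
$2\le p\le\infty$, let $\B^s_p$ consist of all $f$ such that, for each
$\chi\in C_c^\infty(\R^d)$,
\[
\chi f\in W^{1,p}(\R^d)\quad\text{and}\quad
\omega_p(\nabla(\chi f),h)=o(h^{s-1})\quad\text{as }h\to0 .
\]
If $p>d$, we always use the continuous version of $f$. Thus
$\B^1_p=W^{1,p}_{loc}(\R^d)$ for $p<\infty$ and $\B^1_\infty=C^1(\R^d)$. For
$s>1$, $\B^s_\infty$ is the local little H\"older space of order $s$. The
function $h^{1-s}\min(1,h|u|)$ is bounded by $|u|^{s-1}$ and tends to zero with
$h$. Dominated convergence in the Fourier domain therefore gives
\[
H^s_{loc}(\R^d)\subset\B^s_2,\qquad FL^s_{loc}(\R^d)\subset\B^s_\infty ,
\]
where $FL^s$ is the Fourier--Lebesgue space of \cite{A23}, consisting of the
$f\in L^1(\R^d)$ with $\int|\widehat f(u)||u|^sdu<\infty$.

For $0<\alpha\le1/2$ we use two conditions on the volatility.

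\begin{assA}
There are stopping times $\tau_R\uparrow\infty$ and constants $C_R$,
$R\in\mathbb N$, such that for $0\le r\le t\le T$
\[
\E\big[|\sigma_{t\wedge\tau_R}-\sigma_{r\wedge\tau_R}|^2\wedge1\big]
\le C_R(t-r)^{2\alpha}.
\]
\end{assA}

\begin{assB}
The inequality in $A(\alpha)$ holds almost surely with $\E[\,\cdot\,|\F_r]$ in
place of $\E$, and $\sup_{0\le t\le T}|a_t^{-1}|<\infty$ almost surely.
\end{assB}

The conditional inequality holds with $\alpha=1/2$ if $\sigma$ is an It\^o
semimartingale with locally bounded characteristics, possibly with jumps. It
holds with exponent $\alpha$ if $\sigma$ has $\alpha$-H\"older paths, as one sees
by stopping the running H\"older constant. Our main result is the following.

\begin{thm}\label{thm:main}
Let $0<\alpha\le1/2$, $s=2-2\alpha$, $2\le p\le\infty$ and $f\in\B^s_p$. The
functional stable convergence \eqref{eq:clt} holds in each of the following
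cases.
\begin{enumerate}
\item[(a)] $A(\alpha)$ holds, $p=2$, and $\xi$ has a Lebesgue density.
\item[(b)] $A(\alpha)$ holds, $p=\infty$, and $\xi=0$.
\item[(c)] $A^*(\alpha)$ holds, $\xi=0$, and either $d<p<\infty$, or $p=2$ and
$X_0$ has a Lebesgue density.
\end{enumerate}
\end{thm}

In cases (a) and (c) the variables $Y_t$, $t>0$, have densities, as does $Y_0$
unless $p>d$. Hence neither side of \eqref{eq:clt} depends on the
representatives of $f$ and $\nabla f$. For the Riemann estimator we obtain:

\begin{cor}\label{cor:riemann}
In the setting of Theorem \ref{thm:main},
\[
\Delta_n^{-1}\big(\Gamma_{\fl t}(f)-\widehat\Gamma_{t,n}(f)\big)\st
\frac{f(Y_t)-f(Y_0)}2+Z_t(f)
\]
jointly for any finite set of times. The convergence is functional whenever
$f(Y)$ has a continuous modification, which is then used in the limit. Such a
modification exists if $f$ is continuous or if $f\in\B^{s'}_p$ for some $s'>1$.
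\end{cor}

\begin{example}
Let $\sigma$ be an It\^o semimartingale as above and let $\xi=0$. Then both
estimators satisfy their functional central limit theorems for every
$f\in C^1(\R^d)$, even if $\sigma$ is degenerate. If $\sup_t|a_t^{-1}|<\infty$,
they do so for every locally Lipschitz $f$, and in dimension one for every
$f\in H^1_{loc}(\R)$, such as $(x-1)^+$ or $|x|^{\beta}$ with $\beta>1/2$. The
initial value is arbitrary.
\end{example}

\begin{rem}[Comparison with \cite{A23}]
The hypotheses of \cite[Theorem 4]{A23} imply those of (a), with $\alpha$
replaced by $\min(\alpha,1/2)$. In the same way (b) contains
\cite[Theorem 10]{A23} on $FL^s_{loc}$. Functional convergence for Sobolev
functions was left open in \cite{A23}. It now holds for the trapezoidal rule in
all cases. For the Riemann estimator we leave it open only when $d\ge2$ and $f$
is discontinuous with no smoothness beyond $s=1$, where the remaining question is
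the path continuity of $f(Y)$. The results of \cite{A23} for deterministic
c\`adl\`ag coefficients need no modulus of continuity for $\sigma$ and are not
contained in Theorem \ref{thm:main}.
\end{rem}

\section{Optimality of the regularity conditions}

The restriction $s\ge1$ is natural already for Brownian motion: for $s<1$ there
are $f\in H^s(\R^d)$ for which no estimator has an $L^2(\PP)$-error of order
$\Delta_n$, see \cite[Section 4]{A21}. The relation between $\alpha$ and $s$ has
another origin. A rough volatility can oscillate in resonance with both the grid
and $f$.

\begin{thm}\label{thm:sharp}
Let $d=T=1$, $0<\alpha<1/2$ and $s=2-2\alpha$. There are integers $n_j\to\infty$
and a function $a:[0,1]\times\R\to[1/2,3/2]$ with
\begin{equation}\label{eq:holder}
|a(t,x)-a(r,y)|\lesssim|t-r|^\alpha+|x-y|^{2\alpha}
\end{equation}
such that a weak solution of $dX_t=a(t,X_t)^{1/2}dW_t$, $X_0=0$, satisfies
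$A^*(\alpha)$ and has the following properties.
\begin{enumerate}
\item[(i)] There is a bounded $f$, belonging to
$\B^{s'}_\infty\cap H^{s'}_{loc}(\R)$ for all $1\le s'<s$, such that
$|Z_1^{n_j}(f)|\to\infty$ in probability. This holds for $\xi=0$ and for every
$\xi$ with a Lebesgue density.
\item[(ii)] There is a bounded $f$ with an $(s-1)$-H\"older derivative such that,
for $\xi=0$,
\[
Z^{n_j}_1(f)\st Z_1(f)-J,\qquad
J=\int_0^1\frac{2\pi}{a(t,X_t)^2+16\pi^2}\,dt>0 .
\]
\end{enumerate}
\end{thm}

By \eqref{eq:riemann}, the Riemann estimator fails in the same way.
Consequently, for $0<\alpha\le1/2$, $1\le s<2$ and a shift with a density, the
central limit theorem holds for all $f\in H^s_{loc}(\R)$ and all $X$ satisfying
$A(\alpha)$ \emph{if and only if} $\alpha+s/2\ge1$. Part (ii) shows that for
$\alpha<1/2$ the $o(h^{s-1})$ in the definition of $\B^s_\infty$ cannot even be
replaced by $O(h^{s-1})$.

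\begin{rem}[Integrability]
For $d\ge2$ the condition $p>d$ in (c) cannot be relaxed to $p\ge d$. Let $X$ be
a Brownian motion started at $0$ and let $f\in W^{1,d}(\R^d)$ equal
$\log\log(1/|x|)$ near $0$. By scaling,
$Z^n_{t_1}(f)=(\frac12+o_\PP(1))\log\log n$, whichever value is assigned to
$f(0)$. So $Z^n(f)$ is not tight.
\end{rem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Localization}

It suffices to prove the theorem under the following stronger conditions:
\begin{itemize}
\item $b$ and $\sigma$ are bounded and
$\E|\sigma_t-\sigma_r|^2\lesssim|t-r|^{2\alpha}$;
\item $f\in W^{1,p}(\R^d)$ has compact support and
$\omega_p(\nabla f,h)=o(h^{s-1})$;
\item the density of $\xi$ or $X_0$, where one is assumed, is bounded;
\item in case (c), $A^{-1}I\le a_t\le AI$ for a constant $A$, and
$\E[|\sigma_t-\sigma_r|^2|\F_r]\lesssim(t-r)^{2\alpha}$ for $r\le t$.
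\end{itemize}
To see this, replace $b$ by $b\mathbf 1_{\{|b|\le R\}}$ and $\sigma_t$ by
$\sigma^R_t=\pi_R(\sigma_{t\wedge\tau_R})$, where $\pi_R$ is the projection onto
the ball of radius $R$. Replace $f$ by $\chi f$ with $\chi=1$ near that ball.

In case (c), first write $\sigma dW=a^{1/2}dW'$ with the Brownian motion
$W'=\int a^{-1/2}\sigma dW$. Then use $W'$ and the volatility
$(\Pi_R(\sigma^R_t(\sigma^R_t)^\top))^{1/2}$, where $\Pi_R$ projects onto the
convex set of symmetric matrices between $R^{-2}I$ and $R^2I$. This volatility is
a bounded Lipschitz function of $\sigma_{t\wedge\tau_R}$, so the required moment
bound follows. The conditional law of $Z(f)$ depends on $\sigma$ only through $a$.

On events whose probability tends to one as $R\to\infty$, these changes affect
neither $Y$, nor $Z^n(f)$, nor the conditional law of $Z(f)$. Finally, if $\mu$
is the density of $\xi$ or $X_0$, condition on $\{\mu(\xi)\le R\}$ or
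$\{\mu(X_0)\le R\}$, respectively. This preserves the other hypotheses and makes
the density bounded. Stable convergence in all localized models implies stable
convergence in the original one.

\subsubsection{Bounds for the marginals}

Case (c) requires a Gaussian upper bound without the Markov property. It is
proved in Section \ref{sec:gauss}.

\begin{lem}\label{lem:gauss}
In the localized case (c) there are constants $c,C$ such that for $0\le r<t\le T$
the conditional law of $X_t-X_r$ given $\F_r$ almost surely has a density bounded
by $C\gamma_{c(t-r)}$.
\end{lem}

Put $m(t)=t^{-d/p}$ in case (c) with $d<p$, and $m(t)=1$ otherwise. Then $m$ is
non-increasing and integrable on $(0,T]$, and for Borel functions $g$
\begin{equation}\label{eq:marg}
\E[g(Y_t)^2]\lesssim m(t)\|g\|_p^2,\qquad 0<t\le T .
\end{equation}
If $m=1$, this also holds at $t=0$. Indeed, the bound is trivial in (b) and
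follows by integrating over $\xi$ in (a). In (c) we have
$\E[g(X_t)^2]\lesssim\E[(\gamma_{ct}*g^2)(X_0)]$, and we use either H\"older's
inequality with exponent $p/2$ or the bounded density of $X_0$.

\subsubsection{The corrector}

Let $\phi(\lambda)=1/\lambda-1/(e^\lambda-1)$ and $\phi(0)=1/2$. This function is
smooth with bounded derivatives on $[0,\infty)$, and
\begin{equation}\label{eq:phi}
\phi(\lambda)=\frac{1-e^{-\lambda}}\lambda+e^{-\lambda}(\phi(\lambda)-1).
\end{equation}
For $\lambda=|u|^2/2$, the first summand is the Fourier transform of
$\int_0^1\gamma_v\,dv$ and the second is a real even Schwartz function of $u$.
Hence there is a real even $\kappa\in L^1(\R^d)$ with
\[
\int e^{i\langle u,z\rangle}\kappa(z)\,dz=\phi(|u|^2/2),\qquad
|\kappa(z)|\le\bar\kappa(z):=\int_0^1\gamma_v(z)\,dv+C(1+|z|)^{-d-5}.
\]
The majorant $\bar\kappa$ is radially non-increasing and has a finite fourth
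moment.

From now on $h=\Delta_n^{1/2}$. Define the corrector and the frozen process by
\[
C_kg(x)=\int\big(g(x+h\sigma_{t_k}z)-g(x)\big)\kappa(z)\,dz,\qquad
\widetilde Y^k_r=Y_{t_k}+\sigma_{t_k}(W_r-W_{t_k}),\quad t_k\le r\le t_{k+1}.
\]
Since $\kappa$ is even, $C_k$ annihilates affine functions. For a path $y$ set
\[
\Phi_k(g,y)=\ell_k(g(y))+C_kg(y_{t_{k+1}})-C_kg(y_{t_k}).
\]

\begin{lem}\label{lem:poisson}
If $g$ is the sum of a function in $C_c^\infty(\R^d)$ and a linear function with
bounded $\F_{t_k}\vee\sigma(\xi)$-measurable coefficients, then
$\E[\Phi_k(g,\widetilde Y^k)\,|\,\F_{t_k},\xi]=0$.
\end{lem}

\begin{proof}
This is clear for the linear part. By Fourier inversion it remains to consider
$g=e^{i\langle u,\cdot\rangle}$. With $\lambda=\Delta_n|\sigma_{t_k}^\top u|^2/2$
we have $C_kg=(\phi(\lambda)-\frac12)g$, so the conditional expectation equals
\[
g(Y_{t_k})\Big(\frac{1-e^{-\lambda}}\lambda-\frac{1+e^{-\lambda}}2
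-(1-e^{-\lambda})\big(\phi(\lambda)-\tfrac12\big)\Big).
\]
This vanishes by \eqref{eq:phi}.
\end{proof}

\subsubsection{Approximation results}

The next lemma is a variant of the pointwise Sobolev inequalities of Bojarski and
Haj\l asz \cite{BH}, which are used in \cite{AnC} for a pathwise It\^o formula.
Let $M$ be the centred Hardy--Littlewood maximal operator and $M_\rho$ its
restriction to radii at most $\rho$. Fix an even smooth probability density
$\varphi$ supported in the unit ball, and write $f_h=f*h^{-d}\varphi(\cdot/h)$.
Since $\int\varphi=1$ and $\int\nabla\varphi=0$,
\begin{equation}\label{eq:moll}
\|\nabla f-\nabla f_h\|_p+h\|D^2f_h\|_p\lesssim\omega_p(\nabla f,h).
\end{equation}

\begin{lem}\label{lem:pointwise}
For $f\in C_c^\infty(\R^d)$ and $h>0$ there is a Borel function $G\ge0$ with
$\|G\|_p\lesssim\omega_p(\nabla f,h)$ such that for all $x,y,z\in\R^d$
\[
|f(y)-f(z)-\langle\nabla f(x),y-z\rangle|\le|y-z|\big(\Lambda(x,y)+\Lambda(x,z)\big),
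\]
where $\Lambda(x,y)=(1+|y-x|/h)(G(x)+G(y))$.
\end{lem}

\begin{proof}
Let $g\in C^1(\R^d)$ and $\rho=|y-z|$. Integration along segments shows that the
mean of $|g-g(y)|$ over the ball $B(y,\rho)$ is at most $\rho M_\rho|\nabla g|(y)$.
Averaging $|g(y)-g(w)|+|g(w)-g(z)|$ over $w\in B(y,\rho)\cap B(z,\rho)$ gives
\begin{equation}\label{eq:BH}
|g(y)-g(z)|\lesssim\rho\big(M_\rho|\nabla g|(y)+M_\rho|\nabla g|(z)\big).
\end{equation}
Put $H=|\nabla f-\nabla f_h|+hM|D^2f_h|$ and $G_0=H+MH$. By \eqref{eq:moll} and
the maximal theorem, $\|G_0\|_p\lesssim\omega_p(\nabla f,h)$. Applying
\eqref{eq:BH} to the components of $\nabla f_h$ yields
\[
|\nabla f(w)-\nabla f(x)|\lesssim(1+|w-x|/h)(H(w)+H(x)).
\]
Now take $g=f-\langle\nabla f(x),\cdot\rangle$ and $L=\max(|y-x|,|z-x|)$. Every
$w$ within distance $|y-z|$ of $y$ or $z$ satisfies $|w-x|\le3L$. Hence
\eqref{eq:BH} implies
\begin{equation}\label{eq:crude}
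|g(y)-g(z)|\lesssim|y-z|(1+L/h)\big(G_0(x)+G_0(y)+G_0(z)\big).
\end{equation}
If $|y-z|\le L/2$, then both $|y-x|$ and $|z-x|$ are at least $L/2$, and the claim
follows with $G$ a multiple of $G_0$. If $|y-z|>L/2$, apply \eqref{eq:crude} to
the pairs $(y,x)$ and $(x,z)$ instead, and use $|y-x|,|z-x|\le2|y-z|$.
\end{proof}

Let $\zeta$ be an auxiliary random vector with density proportional to
$\bar\kappa$, independent of everything else. For $1\le k\le n-1$, call $U$ a
\emph{$k$-point} if
\[
U=V\quad\text{or}\quad U=V+h\varsigma\zeta,\qquad\text{where }
V\in\{Y_r,\widetilde Y^k_r\},\ r\in[t_k,t_{k+1}],\
\varsigma\in\{\sigma_{t_k},\sigma_{t_{k+1}}\}.
\]

\begin{lem}\label{lem:points}
Let $f\in C_c^\infty(\R^d)$, $\omega=\omega_p(\nabla f,h)$ and
$g_k=f-\langle\nabla f(Y_{t_k}),\cdot\rangle$. For all $k$-points $U,U'$,
\begin{align}
\E|g_k(U)-g_k(U')|&\lesssim\|U-U'\|_{L^2(\PP)}\,m(t_k)^{1/2}\,\omega,\label{eq:L1}\\
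\|g_k(U)-g_k(U')\|_{L^2(\PP)}&\lesssim h\,m(t_k)^{1/2}\,\omega.\label{eq:L2}
\end{align}
\end{lem}

\begin{proof}
Let $D=(U-Y_{t_k})/h$ and let $G$ be as in Lemma \ref{lem:pointwise}. We claim that
\begin{equation}\label{eq:weight}
\E\big[(1+|D|)^4\big(G(Y_{t_k})^2+G(U)^2\big)\big]\lesssim m(t_k)\|G\|_p^2 .
\end{equation}
The Burkholder--Davis--Gundy inequality gives $\E|D|^4\lesssim1$, which settles
case (b). In case (a), $(X_{t_k},D)$ is independent of $\xi$, and we integrate
over $\xi$ first.

In case (c), the conditional law of $(V-Y_{t_k})/h$ given $\F_{t_k}$ is dominated
by a multiple of $N(0,c'\theta I)$, where $\theta=(r-t_k)/\Delta_n$ and
$c'=\max(c,A)$. This follows from Lemma \ref{lem:gauss} for $V=Y_r$ and is
immediate for $V=\widetilde Y^k_r$. Given $\F_T$, the density of $\varsigma\zeta$
is at most a multiple of $\bar\kappa(\cdot/\sqrt A)$. Therefore the conditional
law of $D$ given $\F_{t_k}$ is dominated by a non-random measure $\nu$ with
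$\int(1+|v|)^4\nu(dv)\lesssim1$. The left side of \eqref{eq:weight} is then at
most
\[
\int(1+|v|)^4\,\E\big[G(Y_{t_k})^2+G(Y_{t_k}+hv)^2\big]\,\nu(dv),
\]
and \eqref{eq:marg}, applied to translates of $G$, proves the claim.

Lemma \ref{lem:pointwise} with $x=Y_{t_k}$, the Cauchy--Schwarz inequality and
\eqref{eq:weight} give \eqref{eq:L1}. The same lemma yields
$|g_k(U)-g_k(Y_{t_k})|\le3h(1+|D|)^2(G(Y_{t_k})+G(U))$, so \eqref{eq:L2} follows
from \eqref{eq:weight} and the triangle inequality.
\end{proof}

\subsubsection{The main decomposition}

The following estimate shows that $f$ may be linearized on each cell of the grid.

\begin{prop}\label{prop:key}
In the localized setting,
\[
\E\max_{2\le N\le n}\Big|\sum_{k=1}^{N-1}\Big(\ell_k(f(Y))
-\langle\nabla f(Y_{t_k}),\ell_k(Y)\rangle\Big)\Big|
\lesssim h^{2\alpha-1}\,\omega_p(\nabla f,h).
\]
\end{prop}

\begin{proof}
Mollification does not increase $\omega=\omega_p(\nabla f,h)$. For fixed $n$, the
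summands for $f_\eps$ converge in $L^1(\PP)$ to those for $f$ as $\eps\to0$, by
\eqref{eq:marg}. So we may assume that $f\in C_c^\infty(\R^d)$.

The $k$-th summand is $\ell_k(g_k(Y))$, and $C_jg_k=C_jf$ for all $j,k$.
Telescoping gives
$\sum_{k=1}^{N-1}\ell_k(g_k(Y))=S^1_N+S^2_N+S^3_N+S^4_N$ with
\begin{align*}
S^1_N&=\sum_{k=1}^{N-1}\Phi_k(g_k,\widetilde Y^k),&
S^2_N&=\sum_{k=1}^{N-1}\big(\Phi_k(g_k,Y)-\Phi_k(g_k,\widetilde Y^k)\big),\\
S^3_N&=\sum_{k=1}^{N-1}(C_{k+1}-C_k)g_k(Y_{t_{k+1}}),&
S^4_N&=C_1f(Y_{t_1})-C_Nf(Y_{t_N}).
\end{align*}
Integrals against $\kappa$ are bounded in absolute value by a constant times the
expectation over $\zeta$ of the absolute integrand. Thus Lemma \ref{lem:points}
applies to each of the differences of $g_k$ occurring below. Note also that
$h^2\sum_{k=1}^n(m(t_k)+m(t_k)^{1/2})\lesssim1$.

By Lemma \ref{lem:poisson}, $S^1$ is a martingale. Its $k$-th increment is an
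integral, against a signed measure of bounded total variation, of differences of
$g_k$ at $k$-points. By \eqref{eq:L2} and Doob's inequality,
\[
\E\max_N|S^1_N|^2\lesssim\sum_{k=1}^{n-1}h^2m(t_k)\omega^2\lesssim\omega^2 .
\]

The $k$-th summand of $S^2$ is such an integral of differences $g_k(U)-g_k(U')$
with $U-U'=Y_r-\widetilde Y^k_r$. By It\^o's isometry,
\[
\|Y_r-\widetilde Y^k_r\|_{L^2(\PP)}\lesssim
\Delta_n+\Big(\int_{t_k}^r\E|\sigma_{r'}-\sigma_{t_k}|^2dr'\Big)^{1/2}
\lesssim h^{1+2\alpha}.
\]
In $S^3$ the differences have $U-U'=h(\sigma_{t_{k+1}}-\sigma_{t_k})\zeta$, whose
$L^2(\PP)$-norm is also of order at most $h^{1+2\alpha}$. Hence \eqref{eq:L1}
gives
\[
\E\max_N\big(|S^2_N|+|S^3_N|\big)\lesssim
\sum_{k=1}^{n-1}h^{1+2\alpha}m(t_k)^{1/2}\omega\lesssim h^{2\alpha-1}\omega .
\]

Finally, \eqref{eq:L2} shows
\[
\E\max_N|S^4_N|^2\lesssim\E|C_1g_1(Y_{t_1})|^2
+\sum_{k=1}^{n-1}\E|C_{k+1}g_k(Y_{t_{k+1}})|^2\lesssim\omega^2 .
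\]
Since $1\lesssim h^{2\alpha-1}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $s-1=1-2\alpha$, the bound in Proposition \ref{prop:key} tends to zero. The
omitted term $\ell_0(f(Y))$ tends to zero in probability. This is clear for
continuous $f$. Otherwise $p=2$ and $m=1$, and approximating $f$ in $L^2(\R^d)$
by continuous functions in \eqref{eq:marg} shows that
\begin{equation}\label{eq:L2cont}
t\mapsto f(Y_t)\text{ is continuous from }[0,T]\text{ to }L^2(\PP).
\end{equation}
Next, $\E\int_0^T|\nabla f(Y_r)|^2dr<\infty$ by \eqref{eq:marg}, and
\[
\E\int_{t_1}^T|\nabla f(Y_{\fl r})-\nabla f(Y_r)|^2dr\to0 .
\]
The last statement is obvious if $\nabla f$ is continuous. In general it follows
by approximating $\nabla f$ in $L^p$ and using \eqref{eq:marg} with
$\int_{t_1}^T(m(\fl r)+m(r))dr\lesssim1$. Together with \eqref{eq:ibp} and Doob's
inequality we obtain
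\[
\sup_{0\le t\le T}\Big|Z^n_t(f)-\int_0^{\fl t}\psi_n(r)
\langle\nabla f(Y_r),dX_r\rangle\Big|\xrightarrow{\PP}0 .
\]
Lemma \ref{lem:linear} completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor:riemann}}

We keep the localization. By continuity of $f$ or by \eqref{eq:L2cont},
$f(Y_{\fl t})\to f(Y_t)$ in probability. A continuous modification of $f(Y)$
almost surely agrees with $f(Y)$ at all points of all grids, so if it exists the
convergence is uniform in $t$. Both convergence statements now follow from
\eqref{eq:riemann} and Theorem \ref{thm:main}.

It remains to construct the modification when $p=2$, $m=1$ and $f\in\B_2^{s'}$
with $s'>1$. For $0<h\le1$ put $g=f_h-f_{2h}$. Since $\varphi$ is even,
$\|f-f_h\|_2\le h\,\omega_2(\nabla f,h)$. Together with \eqref{eq:moll} this gives
$\|g\|_2+h\|\nabla g\|_2+h^2\|D^2g\|_2\lesssim h\,\omega_2(\nabla f,2h)$. Cover
$[0,T]$ by $O(h^{-2})$ intervals of length at most $h^2$. On each of them apply
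It\^o's formula, Doob's inequality and \eqref{eq:marg}. We find
\[
\E\sup_{0\le t\le T}g(Y_t)^2\lesssim
h^{-2}\big(\|g\|_2^2+h^2\|\nabla g\|_2^2+h^4\|D^2g\|_2^2\big)
\lesssim\omega_2(\nabla f,2h)^2 .
\]
The square roots of these bounds are summable along $h=2^{-j}$. Thus
$f_{2^{-j}}(Y)$ converges uniformly, almost surely, and by \eqref{eq:marg} the
limit is a modification of $f(Y)$. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

The argument adapts the classical parametrix method \cite{Fr}, with the
coefficients frozen as in \cite{FP} along a dyadic sequence of times. Write
$Q_vg=\gamma_v*g$, and let $P^a_v$ denote convolution with $N(0,va)$. For
symmetric matrices $a,a'$ between $A^{-1}I$ and $AI$ and bounded $g\ge0$,
differentiation of the Gaussian density gives
\begin{equation}\label{eq:heat}
\begin{gathered}
P^a_vg+v^{1/2}|\nabla P^a_vg|+v|D^2P^a_vg|\lesssim Q_{2Av}g,\\
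|P^a_vg-P^{a'}_vg|\lesssim|a-a'|\,Q_{2Av}g .
\end{gathered}
\end{equation}
From $|y-x|^2/(v+v')\le|y-x'|^2/v+|x'-x|^2/v'$ we obtain
\begin{equation}\label{eq:shift}
Q_vg(x')\le(1+v'/v)^{d/2}e^{|x'-x|^2/(2v')}\,Q_{v+v'}g(x).
\end{equation}
Since $b$ and $\sigma$ are bounded, the exponential martingale inequality
provides $c_0>0$ with
\begin{equation}\label{eq:exp}
\E\big[e^{|X_{r'}-X_r|^2/(c_0v)}\big|\F_r\big]\lesssim1,\qquad 0\le r'-r\le v\le T .
\end{equation}
Set $c=c_0+2A$.

Fix $r<t$ and a bounded continuous $g\ge0$. Let $v_j=2^{-j}(t-r)$, $r_j=t-v_j$
and $I_j=\E[P^{a_{r_j}}_{v_j}g(X_{r_j})|\F_r]$. Then
$I_0\lesssim Q_{c(t-r)}g(X_r)$, and $I_j\to\E[g(X_t)|\F_r]$ by bounded
convergence. By It\^o's formula on $[r_j,r_{j+1}]$, the difference $I_{j+1}-I_j$
is the $\F_r$-conditional expectation of
\[
\big(P^{a_{r_{j+1}}}_{v_{j+1}}-P^{a_{r_j}}_{v_{j+1}}\big)g(X_{r_{j+1}})
+\int_{r_j}^{r_{j+1}}\Big(\tfrac12\operatorname{tr}\big((a_{r'}-a_{r_j})D^2\big)
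+\langle b_{r'},\nabla\rangle\Big)P^{a_{r_j}}_{t-r'}g(X_{r'})\,dr' .
\]
For $r'\in[r_j,r_{j+1}]$ we have $v_j/2\le t-r'\le v_j$, so \eqref{eq:shift} gives
\[
Q_{2A(t-r')}g(X_{r'})\lesssim e^{|X_{r'}-X_{r_j}|^2/(2c_0v_j)}\,Q_{cv_j}g(X_{r_j}).
\]
Insert this into \eqref{eq:heat} and apply the Cauchy--Schwarz inequality
conditionally on $\F_{r_j}$, using \eqref{eq:exp} and
$\E[|a_{r'}-a_{r_j}|^2|\F_{r_j}]\lesssim v_j^{2\alpha}$. The result is
\[
|I_{j+1}-I_j|\lesssim(v_j^\alpha+v_j^{1/2})\,\E[Q_{cv_j}g(X_{r_j})|\F_r].
\]
Summing over $j$, we get for some constant $C_1\ge1$
\begin{equation}\label{eq:boot}
\E[g(X_t)|\F_r]\le C_1Q_{c(t-r)}g(X_r)
+C_1\sum_{j\ge0}v_j^\alpha\,\E[Q_{cv_j}g(X_{r_j})|\F_r].
\end{equation}

Choose $\delta>0$ with $C_1\sum_{j\ge0}(2^{-j}\delta)^\alpha\le1/2$. For $\eps>0$
let $N_\eps$ be the smallest constant such that
\[
\E[Q_\eps g(X_t)|\F_r]\le N_\eps\,Q_{\eps+c(t-r)}g(X_r)\quad\text{almost surely}
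\]
for all bounded continuous $g\ge0$ and all $0\le t-r\le\delta$. It is finite by
\eqref{eq:shift} and \eqref{eq:exp}. Apply \eqref{eq:boot} to $Q_\eps g$. By the
semigroup property and $v_j+r_j-r=t-r$, each conditional expectation in the sum is
at most $N_\eps Q_{\eps+c(t-r)}g(X_r)$. Hence $N_\eps\le C_1+N_\eps/2$, that is,
$N_\eps\le2C_1$. Letting $\eps\to0$ and iterating at most $\lceil T/\delta\rceil$
times yields $\E[g(X_t)|\F_r]\lesssim Q_{c(t-r)}g(X_r)$ for all $r<t$. Using a
countable dense family of non-negative compactly supported $g$, we obtain the
bound for the conditional law. \qed

\subsection{The counterexample: Proof of Theorem \ref{thm:sharp}}

\subsubsection{Construction}

Fix an integer $K\ge3$ with $K(1-2\alpha)>1$. Let $u_{j+1}=u_j^K$ and
$n_j=u_j^2$, where the integer $u_1$ is so large that
$\sum_ju_j^{-2\alpha}\le1/2$. Define
\[
a(t,x)=1+\sum_{j\ge1}u_j^{-2\alpha}\sin(2\pi n_jt)\cos(u_jx),\qquad
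f(x)=\sum_{j\ge1}c_ju_j^{-s}\cos(u_jx),
\]
with $c_j=j$ for (i) and $c_j=1$ for (ii). Because the $u_j$ are lacunary,
\[
\sum_ju_j^{-\beta}\min(1,u_j\delta)\lesssim\delta^\beta\qquad\text{for }0<\beta<1 .
\]
This gives \eqref{eq:holder} and the H\"older continuity of $f'$ in (ii). In (i),
$\sum_jc_ju_j^{s'-s}<\infty$ for all $s'<s$, so $f$ is H\"older of every order
below $s$ and lies in the stated spaces. A weak solution $X$ exists since $a$ is
bounded and continuous. It satisfies $A^*(\alpha)$ by \eqref{eq:holder}. We write
$a_t=a(t,X_t)$.

\subsubsection{The resonant frequency}

\begin{lem}\label{lem:res}
For $\xi=0$ we have $u_j^{-s}Z_1^{n_j}(e^{iu_j\cdot})\to-J$ in probability.
\end{lem}

\begin{proof}
Write $u=u_j$, $n=n_j$ and $e_t=e^{iuX_t}$, so that
$de_t=iue_t\,dX_t-\frac n2a_te_t\,dt$. Let
\[
\lambda_t=\frac12\Big(1+\sum_{l<j}u_l^{-2\alpha}\sin(2\pi n_lt)\cos(u_lX_t)\Big)
\in[\tfrac14,\tfrac34].
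\]
This is an It\^o process with drift $O(u_{j-1}^2)$ and volatility $O(u_{j-1})$.
Define
\[
w(\theta,\lambda)=\frac1\lambda-\frac{e^{\lambda\{\theta\}}}{e^\lambda-1},\qquad
v(\theta,\lambda)=w(\theta,\lambda)-\psi(\theta).
\]
Both $w$ and $\psi$ jump by $1$ at the integers. Hence $v$ is continuous and
$1$-periodic in $\theta$. It is smooth on $[0,1]\times[\frac14,\frac34]$, where
$\partial_\theta v=\lambda w$. Put $w_t=w(nt,\lambda_t)$ and
$v_t=v(nt,\lambda_t)$. It\^o's formula on each cell gives
$dv_t=n\lambda_tw_t\,dt+dN_t$, where $N$ is an It\^o process with drift
$O(u_{j-1}^2)$ and volatility $O(u_{j-1})$. By \eqref{eq:ibp} and integration by
parts,
\begin{align*}
Z^n_1(e^{iu\cdot})&=\int_0^1w_t\,de_t-(v_1e_1-v_0e_0)+\int_0^1e_t\,dv_t
+\langle v,e\rangle_1\\
&=-\frac n2\int_0^1(a_t-2\lambda_t)w_te_t\,dt+O_\PP(u_ju_{j-1}).
\end{align*}
Here $a_t-2\lambda_t=u^{-2\alpha}\sin(2\pi nt)\cos(uX_t)+O(u_{j+1}^{-2\alpha})$,
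and $\cos(uX_t)e_t=(1+e_t^2)/2$. The choice of $K$ ensures
$u_j^{1-s}u_{j-1}\to0$. The function
$q(\theta,\lambda)=\sin(2\pi\theta)w(\theta,\lambda)$ is continuous and
$1$-periodic in $\theta$, and $\lambda_t\to a_t/2$ uniformly. Therefore
\begin{equation}\label{eq:res}
u^{-s}Z^n_1(e^{iu\cdot})=-\frac14\int_0^1q(nt,a_t/2)(1+e_t^2)\,dt+o_\PP(1).
\end{equation}

For $l\in\mathbb Z$ put $E_t=e^{2\pi ilnt}e_t^2$. Then
$dE_t=n(2\pi il-2a_t)E_t\,dt+2iuE_t\,dX_t$, and so
\[
\sup_{0\le t\le1}\Big|\int_0^t(2\pi il-2a_r)E_r\,dr\Big|=O_\PP(u^{-1}).
\]
If $g$ is continuous on $[\frac12,\frac32]$, then $g(a_t)/(2\pi il-2a_t)$ is a
continuous process that does not depend on $j$. Approximating its paths by step
functions shows that $\int_0^1g(a_t)E_t\,dt\to0$ in probability. Now approximate
$q(\theta,y/2)$ uniformly by finite sums $\sum_lg_l(y)e^{2\pi il\theta}$. It
follows that the term with $e_t^2$ in \eqref{eq:res} vanishes in the limit. By
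the Riemann--Lebesgue lemma, the other term converges to
$-\frac14\int_0^1\int_0^1q(\theta,a_t/2)\,d\theta\,dt$. This equals $-J$, because
$\int_0^1q(\theta,\lambda)d\theta=2\pi/(\lambda^2+4\pi^2)$.
\end{proof}

\subsubsection{The remaining frequencies}

Split the series for $f$ into $f_{<j}$, its $j$-th term and $f_{>j}$. Trivially,
\[
|Z^{n_j}_1(f_{>j})|\le2n_j\|f_{>j}\|_\infty\lesssim ju_j^2u_{j+1}^{-s}\to0 .
\]
By \eqref{eq:ibp} and It\^o's formula,
\[
Z^{n_j}_1(f_{<j})=\int_0^1\psi_{n_j}(t)f_{<j}'(Y_t)\,dX_t
+\frac12\int_0^1\psi_{n_j}(t)\,a_tf_{<j}''(Y_t)\,dt .
\]
Since $\psi_{n_j}$ has mean zero on each cell, we may subtract from
$a_tf''_{<j}(Y_t)$ its value at the left end of the cell. The $L^1(\PP)$-norm of
the second integral is thus at most a multiple of
\[
u_j^{-2\alpha}\|f''_{<j}\|_\infty+u_j^{-1}\|f'''_{<j}\|_\infty
\lesssim j(u_{j-1}/u_j)^{2\alpha}+ju_{j-1}^2/u_j\to0 .
\]
In the first integral, $f'_{<j}\to f'$ uniformly. The $j$-th term of $f(Y)$ is the
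real part of $c_je^{iu_j\xi}u_j^{-s}e^{iu_jX}$. By Lemma \ref{lem:res}, altogether
\[
Z^{n_j}_1(f)=\int_0^1\psi_{n_j}(t)f'(Y_t)\,dX_t
-c_j\big(J\cos(u_j\xi)+o_\PP(1)\big).
\]
The integral converges stably to $Z_1(f)$ by Lemma \ref{lem:linear}. For $\xi=0$
this proves both (i) and (ii). If $\xi$ has a density, then $u_j\xi$ modulo
$2\pi$ converges in law to the uniform distribution by the Riemann--Lebesgue
lemma. Hence
$\limsup_j\PP(|\cos(u_j\xi)|\le\eps)\to0$ as $\eps\to0$. Since $J$ is bounded
away from zero and $c_j=j\to\infty$, (i) follows in this case too. \qed

\begin{thebibliography}{99}

\bibitem{A21} R. Altmeyer. Approximation of occupation time functionals.
\emph{Bernoulli} 27 (2021), 2714--2739.

\bibitem{A23} R. Altmeyer. Central limit theorems for discretized occupation time
functionals. \emph{Stochastic Process. Appl.} 156 (2023), 101--125.
arXiv:1909.00474.

\bibitem{AC} R. Altmeyer and J. Chorowski. Estimation error for occupation time
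functionals of stationary Markov processes. \emph{Stochastic Process. Appl.} 128
(2018), 1830--1848.

\bibitem{AnC} A. Ananova and R. Cont. A pathwise It\^o formula for weakly
differentiable functions. arXiv:2608.07365 (2026).

\bibitem{BH} B. Bojarski and P. Haj\l asz. Pointwise inequalities for Sobolev
functions and some applications. \emph{Studia Math.} 106 (1993), 77--92.

\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some
one-dimensional processes. \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{Fr} A. Friedman. \emph{Partial Differential Equations of Parabolic
Type}. Prentice-Hall, 1964.

\bibitem{Go} M. I. Gordin. The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{Hi} M. Hirokane. Asymptotic error distributions for Euler--Maruyama
schemes with additive semimartingale noise. arXiv:2610.20225 (2026).

\bibitem{JJM} J. Jacod, A. Jakubowski and J. M\'emin. On asymptotic errors in
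discretization of processes. \emph{Ann. Probab.} 31 (2003), 592--608.

\bibitem{JP} J. Jacod and P. Protter. \emph{Discretization of Processes}.
Springer, 2012.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic
Processes}. 2nd ed., Springer, 2003.

\bibitem{Ro} H. Rootz\'en. Limit distributions for the error in approximations of
stochastic integrals. \emph{Ann. Probab.} 8 (1980), 241--251.

\end{thebibliography}

\end{document}
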